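\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Al}{{\mathcal A}^\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\nb}{\bar n}
\newcommand{\av}[1]{\langle x,#1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
\begin{LARGE}
The quasispecies of the Moran model on the sharp peak landscape,
down to its rarest genotypes
\end{LARGE}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For the Moran model on the sharp peak landscape, we prove that the quasispecies
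satisfies a Bernstein inequality on every set of genotypes, with constants
independent of all the parameters, and we find its Gaussian and compound Poisson
fluctuations. We deduce the exact range of Hamming classes in which the formula
of Cerf and Dalmau holds, and the law of the radius of the quasispecies.
\end{abstract}

\section{Introduction}

In Eigen's model \cite{Eigen}, an infinite population of sequences replicates
with errors. When the errors are rare enough, the equilibrium is a quasispecies:
the fittest sequence, called the master sequence, coexists with a cloud of its
mutants. A finite population can lose the master sequence by chance, and it
usually carries only a tiny part of the possible genotypes. Two questions
follow. When does a finite population form a quasispecies? And when it does, how
much of Eigen's cloud does it reproduce?

The first question was studied by Nowak and Schuster \cite{NS} through a birth
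and death chain. Cerf \cite{Cerf} answered it for a Moran model with $m$
sequences of length $\ell$ on $\ka$ letters, mutation probability $q$ per locus,
and a master sequence of fitness $\s>1$, the others having fitness $1$. Let
$\ell,m\to\infty$ with $\ell q\to a\in\,]0,\infty[$ and $m/\ell\to\alpha$. Put
$$\phi(a)=\frac{\s(1-e^{-a})\ln\frac{\s(1-e^{-a})}{\s-1}+\ln(\s e^{-a})}
{1-\s(1-e^{-a})}$$
if $a<\ln\s$, and $\phi(a)=0$ otherwise. At equilibrium, the frequency of the
master sequence tends in probability to $0$ if $\alpha\phi(a)<\ln\ka$, and to
$(\s e^{-a}-1)/(\s-1)$ if $\alpha\phi(a)>\ln\ka$. Berger \cite{Berger} examined
the corner $a=\ln\s$, $\alpha=\infty$, where he found a correction of order
$1/\sqrt{\ell m}$ to the critical value of $q$.

Cerf and Dalmau \cite{CD} took up the second question. They proved that, if
$\alpha\phi(a)>\ln\ka$, then for each \emph{fixed} $k$ the number $N_k$ of
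individuals at Hamming distance $k$ from the master sequence satisfies, in
probability,
\begin{equation}\label{CDformula}
\frac{N_k}{m}\ \longrightarrow\
\rho^*_k=(\s e^{-a}-1)\,\frac{a^k}{k!}\sum_{i\geq1}\frac{i^k}{\s^i}\,,
\end{equation}
and that the limit is $0$ if $\alpha\phi(a)<\ln\ka$. Dalmau obtained analogues
for the Wright--Fisher model, on the sharp peak \cite{D1} and on
class--dependent landscapes \cite{D2}; see also the book \cite{CDbook}. These
are laws of large numbers for finitely many Hamming classes. Fluctuations have
been computed by the methods of theoretical physics in \cite{PMD,SDH}.

Our aim is to extend \eqref{CDformula} to all sets of genotypes, however rare,
and to free it from the asymptotic regime. Let $\rho$ be Eigen's equilibrium for
the actual values of $\ka,\ell,q,\s$, let $\rho_0$ be the mass of the master
sequence, and let $\la$ be the mean fitness. We prove that, given that the
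master sequence is established, the population satisfies the same Bernstein
inequality as an independent sample from $\rho$ of size
$$n=m\rho_0(1-1/\la)\,,$$
up to absolute constants. The only hypothesis is that $n$ exceeds an absolute
constant. We also find the fluctuations, which are Gaussian for abundant sets
and compound Poisson for rare ones. In the regime of \cite{CD}, with $a=\ell q$
and $\theta=(\ln\s)/a$, this has the following consequences.
\begin{itemize}
\item The number of individuals in a set $B$ of genotypes is equivalent to
$m\rho(B)$ if and only if $m\rho(B)\to\infty$.
\item $N_k$ is equivalent to $m\rho^*_k$ if and only if $k^2/\ell\to0$ and
$m\theta^{-k}\to\infty$.
\item If $\ln m=o(\sqrt\ell)$, the most mutated individual is at distance
$\ln m/\ln\theta+O(1)$ from the master sequence, with discrete Gumbel
fluctuations.
\end{itemize}
Being conditional, these results hold on both sides of the critical curve and on
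the curve itself. We rely on \cite{Cerf} for the exact position of the curve,
and we do not compute the probability of the quasispecies phase on it.

Our method owes much to the theory of particle approximations of Feynman--Kac
semigroups. The idea of transporting a test function by the linear semigroup
comes from Del Moral and Miclo \cite{DM} and Rousset \cite{Rousset}. That theory
provides bounds uniform in time, central limit theorems and concentration
inequalities \cite{CC,JR,LPR}. These results do not apply here as they stand.
In those models mutations are not tied to births, and the constants depend on
the rate at which the limiting equation forgets an arbitrary initial condition.
In our model this control degenerates as $\ell\to\infty$, and a second,
disordered phase appears.

Section~\ref{Main} contains the statements and an outline of the argument.
Section~\ref{Linear} treats the linear semigroup, section~\ref{Bounds} the
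concentration inequality, and section~\ref{Limits} the limit laws. The last two
sections deal with the regime of \cite{CD}.

\section{Main Results}\label{Main}

Let $\mathcal A$ be an alphabet with $\ka\geq2$ letters, and let $\ell,m\geq1$,
$0<q<1-1/\ka$ and $\s>1$. The mutation matrix on $\Al$ is
$$M(u,u')=\prod_{j=1}^\ell\Big((1-q)1_{u(j)=u'(j)}
+\frac q{\ka-1}1_{u(j)\neq u'(j)}\Big).$$
The fitness is $A(w^*)=\s$ at the master sequence $w^*$ and $A(u)=1$ elsewhere.
We put $W(u,u')=A(u)M(u,u')$. A population is a vector $x\in(\Al)^m$, and
$x(j\leftarrow u)$ is the result of writing $u$ in its $j$--th place. The Moran
model $(X_t)_{t\geq0}$ has generator
$$\cL F(x)=\frac1m\sum_{i,j=1}^m\sum_{u\in\Al}W(x(i),u)
\big(F(x(j\leftarrow u))-F(x)\big).$$
Let $\mu$ be its invariant probability measure. The discrete time chain in the
main theorem of \cite{CD} has transition matrix $I+\cL/(m\Lambda)$, where
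$\Lambda\geq\s$ is a constant, so its equilibrium is also $\mu$. For a function
$f$ on $\Al$ and a set $B\subset\Al$, we write
$$\av f=\frac1m\sum_{j=1}^mf(x(j))\,,\qquad N(B)=m\av{1_B}\,.$$

Let $\la$ be the Perron--Frobenius eigenvalue of $W$. Eigen's equilibrium is the
probability measure $\rho$ such that $\rho W=\la\rho$. We denote by $\rho_k$ the
mass of the $k$--th Hamming class around $w^*$, and by $N_k$ the number of
individuals in this class. Since $\la=\rho(A)$, we have
$$\e:=\la-1=(\s-1)\rho_0>0\,.$$
We define the effective size, the quasispecies event and the conditioned
equilibrium by
$$n=\frac{m\rho_0\e}{\la}\,,\qquad
\Omega=\Big\{N_0\geq\frac{m\rho_0}2\Big\}\,,\qquad
\mu^*=\mu(\,\cdot\mid\Omega)\,.$$

\begin{theorem}\label{bern}
There are absolute constants $C,c>0$ such that the following holds for all
$\ka,\ell,m,q,\s$ with $n\geq C$.

\noindent{\rm(i)} For every $f:\Al\to[-1,1]$ and $t>0$,
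$$\mu^*\big(|\av f-\rho(f)|\geq t\big)\leq
C\exp\Big(-\frac{c\,n\,t^2}{\rho(f^2)+t}\Big).$$
{\rm(ii)} Outside $\Omega$ the master sequence is nearly absent:
$$\mu(N_01_{\Omega^c})\leq Ce^{-cn}\,m\rho_0\,\mu(\Omega)\,.$$
{\rm(iii)} We have $\mu(\Omega^c)\leq C(2\ka)^\ell\la^{2/q}e^{-cn}$.
\end{theorem}

We always have $\la\geq\s(1-q)^\ell$ and $n\geq m\e^2/\s^2$. Thus, if $\s,\ka$
are fixed, $\ell\to\infty$ and $\ell q$ stays away from $0$, then (iii) gives
$\mu(\Omega)\to1$ as soon as $\s(1-q)^\ell-1$ exceeds a large multiple of
$\sqrt{\ell/m}$. This is the scale of Berger's threshold.

To describe the fluctuations, we put
$$S_t=e^{t(W-\la)}\,,\qquad
v(f)=2\la\int_0^\infty\rho\Big(\big(S_t(f-\rho(f))\big)^2\Big)\,dt\,.$$

\begin{theorem}\label{gauss}
Take any sequence of parameters and of functions $f:\Al\to[-1,1]$ such that
$n\Var_\rho(f)\to\infty$. For every real $s$,
$$\mu^*\bigg(\exp\Big(\mathrm is\sqrt{\tfrac{n}{\Var_\rho(f)}}
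\big(\av f-\rho(f)\big)\Big)\bigg)
-\exp\Big(-\frac{s^2\,n\,v(f)}{2m\Var_\rho(f)}\Big)\longrightarrow0\,.$$
\end{theorem}

Rare genotypes are described by a branching process with immigration. Immigrants
arrive at rate $m\e$, with genotypes of law $M(w^*,\cdot)$. A particle of
genotype $u$ dies at rate $\la$, and at rate $1$ it has a child whose genotype
has law $M(u,\cdot)$. The stationary state is a Poisson cluster process. For
$\psi:\Al\to[0,1]$, the product of $1-\psi$ over its particles has mean
$e^{-m\Psi(\psi)}$, where
\begin{equation}\label{Psi}
\Psi(\psi)=\e\int_0^\infty M\psi_t(w^*)\,dt\,,\qquad
\partial_t\psi_t=(1-\psi_t)M\psi_t-\la\psi_t\,,\quad\psi_0=\psi\,.
\end{equation}

\begin{theorem}\label{poisson}
There is an absolute constant $C$ such that, if $n\geq C$, then for every
$\psi:\Al\to[0,1]$,
$$\bigg|\mu^*\Big(\prod_{j=1}^m\big(1-\psi(x(j))\big)\Big)-e^{-m\Psi(\psi)}\bigg|
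\leq C\ln m\,\Big(\frac1{\sqrt n}+\frac{\la\rho(\psi)}\e\Big).$$
Moreover, along any sequence of parameters and sets with $n/(\ln m)^2\to\infty$,
$m\geq2$ and $m\rho(B)\e/\la\to\infty$, we have $N(B)/(m\rho(B))\to1$ in
$\mu^*$--probability.
\end{theorem}

\subsection{The distribution of the quasispecies}

We now fix $\s$ and $\ka$, and we consider the regime
\begin{equation}\tag{R}\label{R}
\ell\to\infty\,,\qquad m\to\infty\,,\qquad
a=\ell q\ \text{ tends to a limit in }\ ]0,\ln\s[\,.
\end{equation}
No relation between $m$ and $\ell$ is assumed. The numbers $\rho^*_k$ and
$\theta=(\ln\s)/a>1$ are computed with $a=\ell q$; in the expression of a limit,
$a$ stands for its limiting value. The eigenvalue equation at $w^*$ gives
$0\leq\rho_0(\la-\s(1-q)^\ell)\leq q$. Hence $\e$, $\rho_0$ and $n/m$ stay away
from $0$, and $\la=\s e^{-a}+O(1/\ell)$.

The next two theorems are stated under $\mu^*$. If $m/\ell\to\alpha$ and
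$\alpha\phi(a)>\ln\ka$, Cerf's theorem gives $\mu(\Omega)\to1$, so they hold
under $\mu$ as well.

\begin{theorem}\label{sets}
In the regime \eqref{R}, let $B$ be any sequence of non--empty subsets of $\Al$.

\noindent{\rm(i)} $N(B)/(m\rho(B))\to1$ in probability if and only if
$m\rho(B)\to\infty$.

\noindent{\rm(ii)} If $m\rho(B)(1-\rho(B))\to\infty$, then
$(N(B)-m\rho(B))/\sqrt{m\,v(1_B)}$ tends in law to a standard Gaussian variable,
and $v(1_B)$ is of the exact order of $\rho(B)(1-\rho(B))$.

\noindent{\rm(iii)} If $B$ is a single genotype and $m\rho(B)\to y<\infty$, then
$N(B)$ tends in law to the negative binomial distribution with generating
function $z\mapsto\big((\s-1)/(\s-z)\big)^{(\s-1)y}$.
\end{theorem}

By (ii), the variance term in theorem~\ref{bern} has the optimal order in this
regime. We turn to the Hamming classes. The generating function of $(\rho^*_k)$,
computed in \cite{CD}, is $\hat\rho(z)=(\s e^{-a}-1)e^{az}/(\s-e^{az})$. We put
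$$\Theta(y,z)=\frac{2\s}{2\s-e^{ay}-e^{az}}
\Big(\hat\rho(yz)-\hat\rho(y)-\hat\rho(z)
+\frac{\hat\rho(y)\hat\rho(z)}{\rho^*_0}\Big).$$
Consider also a branching random walk on $\mathbb Z$, started from one particle
at $0$. Each particle dies at rate $\s e^{-a}$, and at rate $1$ it has a child
displaced by a Poisson variable of mean $a$. Let $L_t$ be the rightmost position
at time $t$, with $L_t=-\infty$ after extinction.

\begin{theorem}\label{classes}
The following holds in the regime \eqref{R}.

\noindent{\rm(i)} For any sequence $k\in\{0,\dots,\ell\}$, we have
$N_k/(m\rho^*_k)\to1$ in probability if and only if
$$k^2/\ell\to0\qquad\text{and}\qquad m\theta^{-k}\to\infty\,.$$
In this case $\max_{j\leq k}|N_j/(m\rho^*_j)-1|\to0$ in probability.

\noindent{\rm(ii)} The finite--dimensional laws of
$\big((N_k-m\rho_k)/\sqrt m\big)_{k\geq0}$ tend to those of a centred Gaussian
sequence, whose covariances $\Sigma_{jk}$ satisfy, for $|y|,|z|<1$,
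$$\sum_{j,k\geq0}\Sigma_{jk}y^jz^k=\Theta(y,z)-\hat\rho(y)\Theta(1,z)
-\hat\rho(z)\Theta(y,1)+\hat\rho(y)\hat\rho(z)\Theta(1,1)\,.$$
{\rm(iii)} The limit $\gamma=\lim_{t\to\infty}E(\theta^{L_t})$ exists and belongs
to $[1-e^a/\s,1]$. If $\ln m=o(\sqrt\ell)$, the radius $R=\max\{k:N_k\geq1\}$
satisfies
$$\sup_{k\geq0}\bigg|\mu^*(R<k)
-\exp\Big(-\gamma\,\frac{\s e^{-a}-1}{\ln\s-a}\,m\theta^{-k}\Big)\bigg|
\longrightarrow0\,.$$
\end{theorem}

Finally, we identify the rest of the equilibrium. Let $\nu$ be the invariant
probability measure of the neutral model, in which $\s$ is replaced by $1$.

\begin{proposition}\label{neutral}
In the regime \eqref{R}, there is $c>0$ such that the total variation distance
between $\mu$ and $\mu(\Omega)\mu^*+\mu(\Omega^c)\nu$ is $O(\ell^2e^{-cm})$.
\end{proposition}

\subsection{Sketch of proof}

Let $h$ be the right Perron--Frobenius eigenvector of $W$, and let $H=\av h$. In
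an infinite population, the ratios $\av f/H$ evolve linearly, according to
$S_t$. We first show that $S_t$ contracts the functions of mean zero at a rate
of order $\e$, in two norms weighted by $1+h$. The weight is what makes the
constants absolute.

In a finite population the ratios are noisy, and the noise is under control as
long as $H$ is not small. A Lyapunov function shows that the values of $H$
separating the two phases are exponentially unlikely, \emph{relative to} the
probability of the quasispecies phase. Hence a stationary population observed in
this phase has been there for a long time. On this time interval we build an
exponential supermartingale, by letting the test function solve a quadratic
perturbation of the linear equation. This proves theorem~\ref{bern}.

The conditioned equilibrium is then almost invariant. Testing it against
suitable time--dependent functions gives approximate linear differential
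equations for the characteristic function and the generating functional. These
yield theorems~\ref{gauss} and~\ref{poisson}, from which the other statements
follow.

Until the end of section~\ref{Limits}, $C$ and $c$ denote positive absolute
constants, which may change from line to line, unless otherwise stated.

\section{The linear semigroup}\label{Linear}

Put $p=\ka q/(\ka-1)<1$. Mutation amounts to resampling each letter uniformly
with probability $p$. Therefore
\begin{equation}\label{Mi}
M^i(u,u')=\prod_{j=1}^\ell\Big((1-p)^i1_{u(j)=u'(j)}+\frac{1-(1-p)^i}\ka\Big).
\end{equation}
In particular $M^i(u,u')\leq M^i(w^*,w^*)$, and the last quantity decreases with
$i\geq0$. Let $P_t=e^{t(M-\la)}$. We have $P_t\leq S_t$ entrywise and
$P_t1=e^{-\e t}$. The equation $\la\rho=\rho M+\e M(w^*,\cdot)$ gives the
classical expansion
\begin{equation}\label{rho}
\rho=\e\sum_{i\geq1}\la^{-i}M^i(w^*,\cdot)=\e\int_0^\infty MP_t(w^*,\cdot)\,dt\,.
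\end{equation}
Since $M$ is symmetric, $u\mapsto A(u)\rho(u)=\e\sum_{i\geq0}\la^{-i}M^i(u,w^*)$
is a right eigenvector of $W$ for $\la$. Let $h$ be the multiple of it such that
$\rho(h)=1$. We set
$$h^*=h(w^*)\,,\quad V=1+h\,,\quad
\|f\|=\max\frac{|f|}V\,,\quad\|f\|_2^2=\rho\Big(\frac{f^2}V\Big).$$
Both norms of $1$ and of $h$ are at most $1$, and
$|\rho(f)|\leq\sqrt2\,\|f\|_2\leq2\|f\|$. We call $f$ centred if $\rho(f)=0$.

\begin{lemma}\label{weights}
We have $1\leq h^*\leq1/\rho_0$ and
$$h\leq h^*\,,\qquad A\leq\la V\,,\qquad P_tV\leq3e^{-\e t}V\,.$$
Moreover $\|Wf\|\leq2\la\|f\|$ and $\|Wf\|_2\leq2\la\|f\|_2$ for every $f$.
\end{lemma}

\begin{proof}
Let $k_i=M^ih(w^*)$. By \eqref{Mi} and the series for $h$, we have
$M^ih\leq k_i$, and $k_i$ decreases with $i$. By \eqref{rho},
$\e\sum_{i\geq1}\la^{-i}k_i=1$, and the weights $\e\la^{-i}$ add up to $1$. Thus
$h^*\geq k_1\geq1$ and $k_i(1-\la^{-i})\leq1$. Also $\rho_0h^*\leq\rho(h)=1$.
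Since $\la h^*=\s k_1\geq\s$, we get $A\leq\la V$.

If $\la^i\leq2$, then $M^ih\leq W^ih\leq2h$. Otherwise $M^ih\leq k_i\leq2$.
Hence $M^iV\leq3V$ for all $i$, which gives the bound on $P_tV$. Finally
$WV=A+\la h\leq2\la V$, and $(Wf)^2\leq WV\cdot W(f^2/V)$ by the Cauchy--Schwarz
inequality. The last two bounds follow, using $\rho W=\la\rho$.
\end{proof}

\begin{proposition}\label{decay}
We have $e^{-\e t}\leq S_t1\leq e^{-\e t}+h$. If $f$ is centred, then
$$\|S_tf\|\leq Ce^{-\e t/4}\|f\|\,,\qquad\|S_tf\|_2\leq Ce^{-\e t/4}\|f\|_2\,.$$
\end{proposition}

\begin{proof}
We begin with the row $w^*$ of $S_t$. The matrix $W$ is conjugate, by a diagonal
matrix, to the symmetric matrix $A^{1/2}MA^{1/2}$. On the hyperplane $f(w^*)=0$,
the quadratic form of the latter is that of $M$, and it is smaller than
$\sum_uf(u)^2$ when $f\neq0$. By the min--max principle, all the eigenvalues of
$W$ except $\la$ are smaller than $1$. The spectral decomposition gives
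$$S_t(w^*,w^*)=\rho_0h^*+r(t)\quad\text{with }r(t)\geq0\,,$$
and $S_t1-h=o(e^{-\e t})$ as $t\to\infty$. By Duhamel's formula,
$$S_t(w^*,\cdot)=P_t(w^*,\cdot)
+(\s-1)\int_0^tS_s(w^*,w^*)\,MP_{t-s}(w^*,\cdot)\,ds\,.$$
With \eqref{rho}, this becomes $S_t(w^*,\cdot)=h^*(\rho-\rho P_t)+\alpha_t$,
where
$$\alpha_t=P_t(w^*,\cdot)+(\s-1)\int_0^tr(s)\,MP_{t-s}(w^*,\cdot)\,ds$$
is a positive measure. The quantity
$e^{\e t}\alpha_t(1)=1+(\s-1)\int_0^te^{\e s}r(s)\,ds$ is non--decreasing. It
equals $h^*+e^{\e t}(S_t1(w^*)-h^*)$, which tends to $h^*$. Hence
$\alpha_t(1)\leq h^*e^{-\e t}$ and $S_t1(w^*)\leq h^*$. Moreover $S_th=h$ gives
$\alpha_t(h)=h^*\rho P_th$. Thus $\alpha_t(V)\leq h^*\rho P_tV\leq6h^*e^{-\e t}$,
and
\begin{equation}\label{atpeak}
|S_tf(w^*)|\leq12\,h^*e^{-\e t}\|f\|\qquad\text{for centred }f\,.
\end{equation}

We pass to the other rows. Let $\xi$ be the Markov process on $\Al$ with
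generator $M-I$, and let $\tau$ be its hitting time of $w^*$. The matrices $W$
and $M$ differ only in the row $w^*$, so
\begin{equation}\label{hit}
S_tf(u)=E_u\big(e^{-\e t}f(\xi_t);\tau>t\big)
+E_u\big(e^{-\e\tau}S_{t-\tau}f(w^*);\tau\leq t\big).
\end{equation}
Taking $f=h$, we find that $h(u)=h^*E_u(e^{-\e\tau})$, and then that
$$h^*E_u(e^{-\e\tau};\tau>t)\leq P_th(u)\leq3e^{-\e t}V(u)\,.$$
Taking $f=1$, we get $S_t1\leq e^{-\e t}+h$; the lower bound is $S_t1\geq P_t1$.
Now let $f$ be centred with $\|f\|\leq1$. We insert \eqref{atpeak} in
\eqref{hit}, and we separate the cases $\tau\leq t/2$ and $\tau>t/2$:
$$|S_tf|\leq3e^{-\e t}V+12\big(e^{-\e t/2}h+3e^{-\e t/2}V\big)
\leq Ce^{-\e t/2}V\,.$$

For the second norm, let $U_t(u,u')=|S_t(u,u')-h(u)\rho(u')|$. Applying the last
bound to $f-\rho(f)h$, for all $f$ with $|f|\leq V$, we get
$U_tV\leq Ce^{-\e t/2}V$. Also $\rho U_t\leq2\rho$, since $\rho S_t=\rho$. For
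centred $f$, we have $(S_tf)^2\leq U_tV\cdot U_t(f^2/V)$, whence
$\|S_tf\|_2^2\leq Ce^{-\e t/2}\|f\|_2^2$.
\end{proof}

\section{Bounds on the invariant measure}\label{Bounds}

From now on $n$ is larger than a suitable absolute constant. We put
$$\nb=\frac{m\e}{\la h^*}\,,\qquad\omega=\frac{\nb}n=\frac1{\rho_0h^*}\geq1\,.$$
We will often use that $\la h^*/m=\e/\nb$ and $h^*/m\leq1/\nb$.

\subsection{The generator}

Fix a population $x$. For a quantity $\Xi$ depending on $(j,u)$, let
$$J(\Xi)=\frac1m\sum_{i,j,u}W(x(i),u)\,\Xi(j,u)\,.$$
We write $\Delta F=F(x(j\leftarrow u))-F(x)$ for a function of the population,
and $\Delta f=f(u)-f(x(j))$ for a function of the genotype. Then
$\cL F=J(\Delta F)$, and
\begin{align}
J(\Delta f)&=m\big(\av{Wf}-\av A\av f\big),\label{J1}\\
J\big((\Delta f)^2\big)&=m\big(\av{W(f^2)}+\av A\av{f^2}-2\av{Wf}\av f\big).
\label{J2}
\end{align}
Let $Qf=f^2/V+\la^{-1}W(f^2/V)$. From $(\Delta f)^2\leq2f(u)^2+2f(x(j))^2$,
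$V\leq2h^*$ and $A\leq\la V$, we obtain
\begin{equation}\label{JQ}
\frac1{m^2}J\big((\Delta f)^2\big)\leq\frac{4\e}{\nb}\av V\av{Qf}\,.
\end{equation}
We have $Qh\leq2h$ and, by lemma~\ref{weights},
\begin{equation}\label{Q}
\rho(Qf)=2\|f\|_2^2\,,\qquad\|Qf\|\leq3\|f\|^2\,,\qquad
\|Qf\|_2\leq3\|f\|\,\|f\|_2\,.
\end{equation}

Consider a ratio $F=\av f/D$, where $D=\av d$ and $d>0$. With $x$ still fixed,
put $\bar f=f-F(x)d$. Then $\av{\bar f}=0$ and
$\Delta F=\Delta\bar f/(mD+\Delta d)$. Provided that $|\Delta d|\leq mD/2$ for
all $(j,u)$, it follows from \eqref{J1} that
\begin{equation}\label{ratio}
|\Delta F|\leq\frac{2|\Delta\bar f|}{mD}\,,\qquad
\Big|\cL F-\frac{\av{(W-\la)\bar f}}D\Big|
\leq\frac{2J(|\Delta\bar f|\,|\Delta d|)}{(mD)^2}\,.
\end{equation}

\subsection{The barrier between the two phases}

Let $g=\e\int_0^\infty e^{-\e t}S_t1\,dt$. Proposition~\ref{decay} and an
integration by parts give
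$$\tfrac12\leq g\leq\tfrac12+h\,,\qquad(W-\la)g=\e(g-1)\,.$$
We define
$$H=\av h\,,\qquad G=\av g\,,\qquad Y=H/G\,,\qquad\cG=\{Y>1/6\}\,.$$
Thus $H/(\frac12+H)\leq Y\leq2H$. We apply \eqref{ratio} to $Y$ at a population
with $H\leq1$. Here $\bar f=h-Yg$, $|\Delta g|\leq h^*$ and
$|\Delta\bar f|\leq3h^*$. Moreover $|\bar f|\leq3h+H$ and $\av A\leq2\la$, so
$J(|\Delta\bar f|)\leq13\,m\la H$. Therefore, on $\{H\leq1\}$,
\begin{equation}\label{Y}
|\Delta Y|\leq\frac C{\nb}\,,\qquad
J\big((\Delta Y)^2\big)+\Big|\cL Y-\e Y\Big(\frac1G-1\Big)\Big|
\leq\frac{C\e Y}{\nb}\,.
\end{equation}
If $Y\leq1/3$, then $H\leq1/4$ and $G\leq3/4$, so that $H\leq Y$ and
$\cL Y\geq\e Y/4$. If $H>1$, then $Y>1/2$ both before and after any jump.

\begin{lemma}\label{barrier}
We have $\mu(Y1_{\cG^c})\leq Ce^{-c\nb}\mu(\cG)$. Furthermore, let $X_0$ have law
$\mu$, let $T=\nb/\e$, and let $\cE$ be the event that $Y(X_t)\geq1/10$ for all
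$t\leq T$. Then
$$P(X_T\in\cG,\ \cE^c)\leq Ce^{-c\nb}\mu(\cG)\,.$$
\end{lemma}

\begin{proof}
Let $\beta=c_0\nb$ with $0<c_0\leq1$. Let $\Phi$ be the $C^1$ function which
vanishes on $[1/4,\infty[$ and satisfies $\Phi'(y)=e^{-\beta/4}-e^{-\beta y}$ for
$y\leq1/4$. By Taylor's formula and \eqref{Y},
$$\cL\,\Phi(Y)\leq\Phi'(Y)\cL Y+Cc_0\,\e Ye^{-\beta Y}1_{H\leq1}\,.$$
We fix $c_0$ so that $Cc_0\leq1/16$. The first term on the right is never
positive, and for $\nb$ large it is at most $-\e Ye^{-\beta Y}/8$ on
$\{Y\leq1/5\}$. Since $\mu(\cL\,\Phi(Y))=0$, we get
$$\mu\big(Ye^{-\beta Y}1_{Y\leq1/5}\big)
\leq\mu\big(Ye^{-\beta Y}1_{Y>1/5,\,H\leq1}\big)\leq2e^{-\beta/5}\mu(\cG)\,.$$
Hence $\mu(Y1_{\cG^c})\leq2e^{-\beta/30}\mu(\cG)$.

Next, fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on
$[1/10,1/8]$ and supported in $[1/11,1/7]$. By \eqref{Y}, both $\chi(Y)$ and
$|\cL\,\chi(Y)|/\e$ are at most $C1_{1/12\leq Y\leq1/6}$. If $X_T\in\cG$ and
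$\cE$ fails, then $Y(X_t)$ visits $[1/10,1/8]$ before time $T$. By Dynkin's
formula at the first such visit, and by stationarity, this has probability at
most
$$\mu(\chi(Y))+T\mu\big(|\cL\,\chi(Y)|\big)\leq C(1+\nb)\,\mu(Y1_{\cG^c})\,.
\qedhere$$
\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{weighted}
For every non--zero function $f$ and every $t>0$,
$$\mu\big(|\av f-\rho(f)|\geq tH\ \big|\ \cG\big)\leq
C\exp\Big(-\frac{c\,\nb\,t^2}{\|f\|_2^2+t\|f\|}\Big).$$
\end{proposition}

\begin{proof}
We first bound the generator on $e^{\nb F}$, where $F=\av f/H$ and $\|f\|$ is
smaller than an absolute constant. We work at a population with $Y\geq1/10$, so
that $H\geq1/20$ and $\av V\leq21H$. By the Cauchy--Schwarz inequality and
\eqref{Q},
$$F^2\leq21\,\av{Qf}/H\leq C\|f\|^2\,.$$
With $\bar f=f-Fh$, inequality \eqref{JQ} gives
$$\frac{J((\Delta h)^2)}{(mH)^2}\leq\frac{C\e}{\nb}\,,\qquad
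\frac{J((\Delta\bar f)^2)}{(mH)^2}\leq\frac{C\e}{\nb}\,\frac{\av{Qf}}H\,.$$
We now use \eqref{ratio} with $d=h$. The error term there is at most
$C\e\|f\|/\nb$, by the Cauchy--Schwarz inequality. Moreover
$\nb|\Delta F|\leq C\|f\|\leq1$. Since $e^y-1\leq y+y^2$ for $|y|\leq1$, and
$(W-\la)h=0$, there is an absolute constant $C_1$ such that
\begin{equation}\label{expgen}
e^{-\nb F}\cL e^{\nb F}\leq\nb\,\frac{\av{(W-\la)f+C_1\e\,Qf}}H+C_1\e\|f\|\,.
\end{equation}

Let $f$ be centred, with $\|f\|$ small. We consider the differential equation
$$\partial_tf_t=(W-\la)f_t+C_1\e\big(Qf_t-\rho(Qf_t)h\big)\,,\qquad f_0=f\,.$$
The last term is centred, and so is $f_t$. Let $b(t)$ and $b_2(t)$ be the suprema
over $s\leq t$ of $e^{\e s/4}\|f_s\|$ and $e^{\e s/4}\|f_s\|_2$. Duhamel's
formula, proposition~\ref{decay} and \eqref{Q} give
$$b(t)\leq C\|f\|+Cb(t)^2\,,\qquad b_2(t)\leq C\|f\|_2+Cb(t)b_2(t)\,.$$
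By continuity, if $\|f\|$ is below an absolute constant, then the solution is
global and
\begin{equation}\label{riccati}
\|f_t\|\leq Ce^{-\e t/4}\|f\|\,,\qquad\|f_t\|_2\leq Ce^{-\e t/4}\|f\|_2\,.
\end{equation}
Take $X$, $T$ and $\cE$ as in lemma~\ref{barrier}. By \eqref{expgen} and
\eqref{Q}, the process
$$\exp\bigg(\nb\,\frac{\langle X_t,f_{T-t}\rangle}{H(X_t)}
-C_1\e\int_0^t\big(2\nb\|f_{T-s}\|_2^2+\|f_{T-s}\|\big)\,ds\bigg),
\qquad t\leq T\,,$$
stopped when $Y(X_t)<1/10$, is a supermartingale. On the event
$\{Y(X_0)\geq1/10\}$, its initial value is at most
$\exp(C\nb e^{-\nb/4})\leq C$. This event has probability at most $C\mu(\cG)$,
by lemma~\ref{barrier}. Using \eqref{riccati}, we conclude that
\begin{equation}\label{laplace}
E\big(e^{\nb\langle X_T,f\rangle/H(X_T)};\cE\big)
\leq Ce^{C\nb\|f\|_2^2}\,\mu(\cG)\,.
\end{equation}

Now let $f$ be arbitrary. Replacing $f$ by $f-\rho(f)$ multiplies its norms by
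at most $3$, so we may suppose that $f$ is centred. We may also suppose that
$t\leq21\|f\|$, for otherwise the event is empty. We apply \eqref{laplace} to
$\pm sf$, with $s=ct/(\|f\|_2^2+t\|f\|)$ and $c$ small. By Markov's inequality
and lemma~\ref{barrier}, the conditional probability in the statement is at most
$Ce^{-\nb st/2}+Ce^{-c\nb}$. Since $t^2/(\|f\|_2^2+t\|f\|)\leq21$, both terms
have the required form.
\end{proof}

\subsection{Proof of theorem~\ref{bern}}

Proposition~\ref{weighted} with $f=h$ and $t=1/6$ gives
\begin{equation}\label{H}
\mu\big(|H-1|\geq1/5\ \big|\ \cG\big)\leq Ce^{-c\nb}\,.
\end{equation}
The function $f=1_{w^*}/\rho_0$ satisfies $\|f\|\leq\omega$ and
$\|f\|_2^2\leq\omega$. As $\nb/\omega=n$, proposition~\ref{weighted} and
\eqref{H} give $\mu(\Omega^c\mid\cG)\leq Ce^{-cn}$. On $\cG^c$ we have
$N_0/(m\rho_0)\leq\omega H\leq\omega Y$. Hence, by lemma~\ref{barrier},
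$$\mu\Big(\frac{N_0}{m\rho_0}1_{\cG^c}\Big)
\leq C\omega e^{-c\omega n}\mu(\cG)\leq Ce^{-cn}\mu(\cG)\,.$$
Thus the symmetric difference of $\Omega$ and $\cG$ has measure at most
$Ce^{-cn}\mu(\cG)$. In particular $\mu(\cG)\leq2\mu(\Omega)$, and (ii) follows.

Moreover $\mu^*$ and $\mu(\cdot\mid\cG)$ are within $Ce^{-cn}$ in total
variation. If $|f|\leq1$, then $\|f\|\leq1$ and $\|f\|_2^2\leq\rho(f^2)$. So
proposition~\ref{weighted} and \eqref{H} give (i) with an additional term
$Ce^{-cn}$. This term can be absorbed, since only $t\leq2$ matters.

For (iii), take $i=\lceil1/q\rceil\leq2/q$. By \eqref{Mi},
$h\geq\la^{-i}M^ih\geq\la^{-2/q}(2\ka)^{-\ell}$. Since $Y\geq H\geq\min h$ on
$\cG^c$, lemma~\ref{barrier} gives the required bound for $\mu(\cG^c)$, hence
for $\mu(\Omega^c)$.\qed

\section{Limit laws}\label{Limits}

\subsection{An almost invariant measure}

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[3/4,5/4]$
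and supported in $[1/2,3/2]$. Let $\pi$ be the probability measure proportional
to $\chi(H)\mu$. Since $\{H\geq1/3\}\subset\cG$, inequality \eqref{H} shows that
$\pi\leq2\mu(\cdot\mid\cG)$, and that $\pi$ is within $Ce^{-cn}$ of $\mu^*$ in
total variation. It is thus enough to prove both theorems for $\pi$. Integrating
the bound of proposition~\ref{weighted}, we get
\begin{equation}\label{L2}
\pi\big((\av f-\rho(f))^2\big)^{1/2}\leq C\cN(f)\,,\qquad
\cN(f)=\frac{\|f\|_2}{\sqrt{\nb}}+\frac{\|f\|}{\nb}\,.
\end{equation}
In particular, $\delta=N_0/(m\rho_0)-1$ satisfies
\begin{equation}\label{delta}
\av A=\la+\e\delta\,,\qquad\pi(\delta^2)\leq C/n\,.
\end{equation}

\begin{lemma}\label{almost}
If $F$ is a complex function with $|F|\leq1$, then
$$|\pi(\cL F)|\leq Ce^{-c\nb}\Big(\e+\max_{H\leq2}J(|\Delta F|^2)\Big).$$
\end{lemma}

\begin{proof}
Write $\chi$ for $\chi(H)$. The identity $\mu(\cL(\chi F))=0$ reads
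$$\mu(\chi\,\cL F)=-\mu\big(F\cL\chi+J(\Delta\chi\,\Delta F)\big)\,.$$
Since $|\Delta H|\leq1/\nb$, the integrand on the right vanishes unless
$1/3\leq H\leq2$ and $|H-1|\geq1/5$. By \eqref{H}, this set has measure at most
$Ce^{-c\nb}\mu(\chi)$. On it, $|\cL H|=\e|\delta|H\leq C\e\omega\leq C\e\nb$,
and $J((\Delta H)^2)\leq C\e/\nb$ by \eqref{JQ}. So the modulus of the integrand
is at most $C\e\nb+J(|\Delta F|^2)$.
\end{proof}

\subsection{Proof of theorem~\ref{gauss}}

Here the constants may depend on $s$. We replace $f$ by
$s\sqrt{n/\Var_\rho(f)}\,(f-\rho(f))$. The new function is centred, and it
satisfies $\|f\|_2^2\leq C\nb$ and $\|f\|\leq\eta\nb$, where $\eta\to0$. We have
to show that $\pi(e^{\mathrm i\av f})-e^{-v(f)/(2m)}\to0$. Put
$$f_t=S_tf\,,\quad F_t=e^{\mathrm i\av{f_t}}\,,\quad
\Gamma_t=\frac{J((\Delta f_t)^2)}{m^2}\,,\quad
\zeta_t=\frac{\la\rho(f_t^2)}m\,.$$
Then $\int_0^\infty\zeta_t\,dt=v(f)/(2m)$. By proposition~\ref{decay},
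$$\cN(f_t)\leq Ce^{-\e t/4}\,,\qquad
\zeta_t\leq\frac{2\e}{\nb}\|f_t\|_2^2\leq C\e e^{-\e t/2}\,,\qquad
\frac{|\Delta f_t|}m\leq C\eta\,.$$
Expanding the exponential, and using \eqref{J1} and \eqref{delta}, we find
$$(\partial_t-\cL)F_t
=F_t\Big(\mathrm i\e\delta\av{f_t}+\big(\tfrac12+O(\eta)\big)\Gamma_t\Big).$$
By \eqref{L2} and \eqref{delta},
$\pi(|\delta\av{f_t}|)\leq Cn^{-1/2}e^{-\e t/4}$. By \eqref{J2},
\begin{multline*}
m(\Gamma_t-2\zeta_t)=\big(\av{W(f_t^2)}-\rho(W(f_t^2))\big)
+\av A\big(\av{f_t^2}-\rho(f_t^2)\big)\\
+\e\delta\rho(f_t^2)-2\av{Wf_t}\av{f_t}\,.
\end{multline*}
We estimate the four terms with \eqref{L2} and \eqref{delta}. For this we use
that $\av A\leq3\la$ on the support of $\pi$, that $Wf_t$ is centred, that $W$
multiplies $\cN$ by at most $2\la$, and that
$\cN(f_t^2)\leq2h^*\|f_t\|\,\cN(f_t)$. The result is
$$\pi\big(|\Gamma_t-2\zeta_t|\big)\leq C\e(\eta+n^{-1/2})e^{-\e t/2}\,.$$
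Finally, $J(|\Delta F_t|^2)\leq\Gamma_t\leq C\e\nb$ on $\{H\leq2\}$, by
\eqref{JQ} and \eqref{Q}. With lemma~\ref{almost}, we obtain
$$\Big|\frac d{dt}\pi(F_t)-\zeta_t\,\pi(F_t)\Big|
\leq C\e(\eta+n^{-1/2})e^{-\e t/4}+C\e e^{-c\nb}\,.$$
We multiply by $\exp(-\int_0^t\zeta)$ and we integrate up to $T=\nb/\e$. Since
$\pi(F_T)\to1$ and $\int_T^\infty\zeta\to0$, the theorem follows.\qed

\subsection{Proof of theorem~\ref{poisson}}

The solution of \eqref{Psi} satisfies
$\partial_t\psi_t=(M-\la)\psi_t-\psi_tM\psi_t$ and takes its values in $[0,1]$.
By comparison,
$$\exp\Big(-\int_0^\infty\max\psi_s\,ds\Big)P_t\psi\leq\psi_t\leq P_t\psi\,.$$
In particular $\psi_t\leq e^{-\e t}\max\psi$ and $\rho(\psi_t)\leq\rho(\psi)$.
Also, $\psi_t$ is at most the solution started from $1$. This solution is the
survival probability $y_t=\e/(\la e^{\e t}-1)$ of a family, and
$\int_0^\infty y_t\,dt=\ln(\la/\e)$. With \eqref{rho}, we get
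\begin{equation}\label{Psibounds}
\max\big(\e/\la,\ e^{-\max\psi/\e}\big)\,\rho(\psi)\leq\Psi(\psi)\leq\rho(\psi)\,.
\end{equation}

We may suppose that $n\geq(\ln m)^2$, since the inequality to be proved is
trivial otherwise. Let $F_t=\prod_j(1-\psi_t(x(j)))$, and let $F_t^j$ be the same
product without its $j$--th factor. Put $Z_t=\sum_j\psi_t(x(j))F^j_t$. This is
the probability of exactly one success in $m$ independent trials, so
$0\leq Z_t\leq1$. Since $\sum_jF_t^j=mF_t+Z_t$, we have
$$\cL F_t=\av AZ_t-\av{W\psi_t}(mF_t+Z_t)\,,\qquad
\partial_tF_t=\la Z_t-m\av{M\psi_t}F_t\,.$$
Setting $\beta_t=m\e M\psi_t(w^*)$, we deduce the exact identity
$$(\partial_t-\cL)F_t=\beta_t(1+\delta)F_t-\e\delta Z_t+\av{W\psi_t}Z_t\,.$$
As $\|\psi_t\|\leq y_t$ and $\|\psi_t\|_2^2\leq y_t\rho(\psi)$, inequality
\eqref{L2} gives $\pi(\av{W\psi_t})\leq C\la(\rho(\psi)+y_t/n)$. Note that
$\la/\e\leq m/n\leq m$. So on $\{H\leq2\}$ we have
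$J(|\Delta F_t|^2)\leq3m\la\leq3m^2\e$. Hence, by lemma~\ref{almost},
$$\Big|\frac d{dt}\pi(F_t)-\beta_t\,\pi(F_t)\Big|\leq
C\Big(\frac{\beta_t+\e}{\sqrt n}+\la\rho(\psi)+\frac{\la y_t}n
+m^2\e e^{-cn}\Big).$$
We multiply by $\exp(-\int_0^t\beta)$ and we integrate up to $T=2(\ln m)/\e$.
The term $\beta_t/\sqrt n$ contributes at most $1/\sqrt n$. For the last two
terms, we use $\la\ln(\la/\e)\leq C\ln m$ and $m\leq e^{\sqrt n}$. Both $1-F_T$
and $\int_T^\infty\beta$ are at most $me^{-\e T}=1/m\leq1/n$. Since
$\int_0^\infty\beta=m\Psi(\psi)$, this proves the inequality.

For the last assertion, fix $s>0$ and take $\psi=(1-e^{-s/(m\rho(B))})1_B$. Then
$m\rho(\psi)\to s$, $\max\psi/\e\to0$ and $\la\rho(\psi)/\e\leq s/n$. By
\eqref{Psibounds} and the inequality just proved, the Laplace transform of
$N(B)/(m\rho(B))$ at $s$ tends to $e^{-s}$.\qed

\section{The neutral phase}

In the last two sections we work in the regime \eqref{R}. The constants may now
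depend on $\s$, $\ka$ and the limit of $a$.

We prove proposition~\ref{neutral}. Let $\mu_0$ be the restriction of $\mu$ to
$\{N_0=0\}$. By theorem~\ref{bern}~(ii),
$\mu(N_0\geq1,\,\Omega^c)\leq Ce^{-cm}$. So it suffices to compare $\mu_0$ with
$\mu_0(1)\nu$.

The generator $\cL_0$ of the neutral model has the same rates as $\cL$ from the
populations with $N_0=0$. Hence $\mu_0\cL_0=\mu_0\cL$. Since $\mu\cL=0$, the
total variation norm of this signed measure is twice the stationary flux into
$\{N_0=0\}$. This flux is at most $\s\mu(N_0=1)\leq Ce^{-cm}$. Thus
$\mu_0e^{T\cL_0}$ is within $CTe^{-cm}$ of $\mu_0$.

Now run the neutral model from all initial conditions, with the same births,
deaths and resamplings of letters. Along the ancestral line of an individual,
each letter is resampled at rate $p$. So all the copies agree at time $T$,
except with probability at most $m\ell e^{-pT}$. We conclude by taking
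$T=(m+\ln(m\ell))/p\leq Cm\ell^2$.\qed

\section{Synthesis}

\subsection{Arbitrary sets of genotypes}

We prove theorem~\ref{sets}.

(i) Sufficiency follows from theorem~\ref{bern}. If $m\rho(B)$ is bounded along
a subsequence, then along it theorem~\ref{poisson} gives
\begin{equation}\label{void}
\mu^*(N(B)=0)=e^{-m\Psi(1_B)}+o(1)\,.
\end{equation}
By \eqref{Psibounds} this stays away from $0$, which proves necessity.

(ii) We have $\rho((Wf)^2)\leq\s\rho(W(f^2))=\s\la\rho(f^2)$. So $W-\la$ has
norm at most $2\s$ on $L^2(\rho)$, and $\rho((S_tf)^2)\geq e^{-4\s t}\rho(f^2)$.
Together with proposition~\ref{decay}, and since $V$ is bounded, this gives
$$\frac1{2\s}\Var_\rho(f)\leq v(f)\leq C\Var_\rho(f)\,.$$
It remains to apply theorem~\ref{gauss}.

(iii) Let $B=\{u\}$ and $\psi=(1-z)1_u$, with $0\leq z\leq1$. We integrate over
time the derivative of $\rho(\psi_t)$, using $\rho(M-\la)=-\e M(w^*,\cdot)$:
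$$\Psi(\psi)=\rho(\psi)-\int_0^\infty\rho(\psi_tM\psi_t)\,dt\,.$$
For $u'\neq u$ we have $M^i(u',u)\leq iq$, so $\psi_t(u')$ and $M\psi_t(u')$ are
at most $q(1+t)e^{-\e t}$. Hence the genotypes $u'\neq u$ contribute
$O(q\rho(u))$ to the integral. It also follows that $\psi_t(u)\to w_t$ and
$M\psi_t(u)\to e^{-a}w_t$, where
$$w_t'=-e^{-a}w_t(\s-1+w_t)\,,\qquad w_0=1-z\,.$$
By dominated convergence,
$$\frac{\Psi(\psi)}{\rho(u)}\longrightarrow
1-z-\int_0^{1-z}\frac{w\,dw}{\s-1+w}=(\s-1)\ln\frac{\s-z}{\s-1}\,.$$
Theorem~\ref{poisson} now gives the limit of $\mu^*(z^{N(B)})$.\qed

\subsection{The Hamming classes}

Comparing the sum of a unimodal function with its integral, we see that, for
each $y>0$,
\begin{equation}\label{gamma}
\sum_{i\geq1}i^ke^{-yi}\sim\frac{k!}{y^{k+1}}\qquad\text{as }k\to\infty\,.
\end{equation}
Hence $\theta^k\rho^*_k$ is bounded above and below, and it is equivalent to
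$(\s e^{-a}-1)/\ln\s$ as $k\to\infty$. We next compare $\rho_k$ with $\rho^*_k$.

\begin{lemma}\label{compare}
Let $b=\frac12\big(1-\frac1\theta\big)\big(1+\frac1{(\ka-1)\theta}\big)>0$. Then
$$\max_{0\leq k\leq\ell}\big|\rho_k/\rho^*_k-e^{-bk^2/\ell}\big|\longrightarrow0\,.$$
\end{lemma}

\begin{proof}
Let $\la_*=\s e^{-a}$. By \eqref{Mi} and \eqref{rho},
$$\rho_k=\e\sum_{i\geq1}\la^{-i}B_i(k)\,,\qquad
\rho^*_k=(\la_*-1)\sum_{i\geq1}\la_*^{-i}\,e^{-ai}\frac{(ai)^k}{k!}\,,$$
where $B_i$ is the binomial law with parameters $\ell$ and $q_i$, and
$\ell q_i=a\sum_{j=0}^{i-1}(1-p)^j$.

Suppose first that $k\geq\ell^{3/5}$. We must show that $\theta^k\rho_k\to0$. For
$z\geq1$, we have $B_i(k)\leq z^{-k}e^{(z-1)\ell q_i}$. Fix $\eta>0$ with
$\s^{2\eta}\leq3/2$. For $i<\eta k$, the choice $z=2\theta$ gives
$\theta^kB_i(k)\leq(3/4)^k$. For $i\geq\eta k$, we have
$ai-\ell q_i\geq ci\ell^{-2/5}$. We then take $z=\theta$, and we use
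$e^{(\theta-1)a}=\la_*=\la+O(1/\ell)$, to get
$$\theta^k\la^{-i}B_i(k)\leq\exp\big(Ci/\ell-ci\ell^{-2/5}\big)\,.$$
In both ranges the sum over $i$ tends to $0$.

Suppose now that $k\leq\ell^{3/5}$. If $D$ is a large constant, the terms with
$i>D\ell^{3/5}$ contribute $o(\theta^{-k})$ to both series. For the other terms
we have, uniformly, $(\la/\la_*)^i\to1$ and
\begin{align*}
\ln\binom\ell k&=\ln\frac{\ell^k}{k!}-\frac{k^2}{2\ell}+o(1)\,,\qquad
k\ln q_i=k\ln\frac{ai}\ell-\frac{kip}2+o(1)\,,\\
(\ell-k)\ln(1-q_i)&=-ai+\frac{ai^2p}2-\frac{a^2i^2}{2\ell}+\frac{kai}\ell+o(1)\,.
\end{align*}
Let $I$ be a random variable with $P(I=i)$ proportional to $i^k\s^{-i}$, for
$i\geq1$. Since $p\ell=\ka a/(\ka-1)$, we obtain
$$\frac{\rho_k}{\rho^*_k}=(1+o(1))\,
E\bigg(\exp\Big(-\frac{k-aI}{2\ell}\Big(k+\frac{aI}{\ka-1}\Big)\Big);
I\leq D\ell^{3/5}\bigg)+o(1)\,.$$
On the event $I\leq D\ell^{3/5}$, the exponent is at most
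$a^2I^2/(2\ell)=o(1)\,I$. If $k$ is bounded, the expectation tends to $1$ by
dominated convergence.

If $k\to\infty$, then \eqref{gamma} gives $E(e^{yI})\sim(1-y/\ln\s)^{-k-1}$ for
each $y<\ln\s$. Hence, for each $\eta>0$, the event $|aI/k-1/\theta|>\eta$ has
probability exponentially small in $k$, while $E(e^{o(1)I})=e^{o(k)}$. By the
Cauchy--Schwarz inequality, this event contributes $o(1)$. Outside it, the
exponent is $-(b+O(\eta))k^2/\ell$. We conclude by letting $\eta$ go to $0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{classes}]
(i) Suppose that $k^2/\ell\to0$ and $m\theta^{-k}\to\infty$. By
lemma~\ref{compare}, $\rho_j/\rho^*_j\to1$ uniformly in $j\leq k$. By
theorem~\ref{bern}, for $0<\eta<1$,
$$\sum_{j\leq k}\mu^*\big(|N_j-m\rho_j|\geq\eta m\rho_j\big)
\leq C\sum_{j\leq k}\exp(-c\eta^2m\theta^{-j})\longrightarrow0\,.$$
Conversely, suppose that $N_k/(m\rho^*_k)\to1$ in probability. Then
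$\mu^*(N_k=0)\to0$, so $m\rho_k\to\infty$ by \eqref{void}. Theorem~\ref{sets}
gives $N_k/(m\rho_k)\to1$, whence $\rho_k/\rho^*_k\to1$. Therefore
$m\theta^{-k}\to\infty$ and, by lemma~\ref{compare}, $k^2/\ell\to0$.

\smallskip
(ii) Let $f$ be a fixed bounded function of the Hamming class. Starting from any
fixed class, the change of class caused by $M$ converges in total variation to a
Poisson variable of mean $a$. Also $\rho_k\to\rho^*_k$. Hence $S_t(f-\rho(f))$
converges on each class, and by proposition~\ref{decay} it is bounded by
$Ce^{-ct}\sup|f|$. So $v(f)$ tends to the quantity $v_\infty(f)$ defined by the
same formula from $\rho^*$, $\la_*$ and the operator
$$W_\infty f(k)=\big(1+(\s-1)1_{k=0}\big)\sum_{j\geq0}e^{-a}\frac{a^j}{j!}f(k+j)\,.$$
The quadratic form $v_\infty$ is continuous for the supremum norm, and we denote
its polar form by the same symbol. By theorem~\ref{gauss} and the
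Cram\'er--Wold device, the stated convergence holds with
$\Sigma_{jk}=v_\infty(1_j,1_k)$.

For $|z|\leq1$, let $d_z(k)=z^k-1_{k=0}\,\hat\rho(z)/\rho^*_0$. This function has
mean zero under $\rho^*$, and a direct computation gives
$W_\infty d_z=e^{a(z-1)}d_z$. Therefore
$$v_\infty(d_y,d_z)
=\frac{2\la_*\,\rho^*(d_yd_z)}{2\la_*-e^{a(y-1)}-e^{a(z-1)}}=\Theta(y,z)\,.$$
The formula follows, because $z^k-\hat\rho(z)=d_z(k)-\hat\rho(z)d_1(k)$.

\smallskip
(iii) Both terms in the statement are monotone in $k$. So it is enough to treat
sequences $k$ for which $m\theta^{-k}$ is bounded above and below. For these,
$k\to\infty$ and $k=o(\sqrt\ell)$. Let $|u|$ be the Hamming distance from $u$ to
$w^*$, and let $\psi$ be the indicator function of $B=\{u:|u|\geq k\}$. By
lemma~\ref{compare}, for $d\in\mathbb Z$,
\begin{equation}\label{local}
\theta^k\rho_{k-d}\leq C\theta^d\,,\qquad
\theta^k\rho_{k-d}\longrightarrow\frac{\s e^{-a}-1}{\ln\s}\,\theta^d\,.
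\end{equation}
Summing over $d\leq0$, we get $\theta^k\rho(B)\to(\s e^{-a}-1)/(\ln\s-a)$. In
view of \eqref{void}, it remains to prove that $\Psi(\psi)/\rho(B)\to\gamma$.

Fix $T>0$. For $z\geq1$ we have $Mz^{|\cdot|}\leq e^{a(z-1)}z^{|\cdot|}$. Hence
$$\psi_t(u)\leq P_t\psi(u)\leq C_T(2\theta)^{|u|-k}\qquad\text{for }t\leq T\,.$$
It follows that
$$\Psi(\psi)=\e\int_0^TM\psi_t(w^*)\,dt+\Psi(\psi_T)=o(\rho(B))+\Psi(\psi_T)\,.$$
Now $\psi_T(u)$ is the probability that the family of a particle of genotype $u$
has a member in $B$ at time $T$. The number of births in this family up to time
$T$ is tight. From a class of index $o(\ell)$, the change of class at a birth
converges in total variation to a Poisson variable of mean $a$. So, if $|u|=k-d$
with $d$ fixed, then $\psi_T(u)\to P(L_T\geq d)$. By \eqref{local}, and by
dominated convergence with the bound $C\theta^d\min(1,C_T(2\theta)^{-d})$,
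$$\frac{\rho(\psi_T)}{\rho(B)}\longrightarrow
\Big(1-\frac1\theta\Big)\sum_{d\in\mathbb Z}\theta^dP(L_T\geq d)
=E(\theta^{L_T})\leq1\,.$$
We apply \eqref{Psibounds} to $\psi_T$, which is at most $e^{-\e T}$. We find
that every limit point of $\Psi(\psi)/\rho(B)$ is within $Ce^{-cT}$ of
$E(\theta^{L_T})$. Since $T$ is arbitrary, $E(\theta^{L_T})$ has a limit $\gamma$
as $T\to\infty$, and $\Psi(\psi)/\rho(B)\to\gamma$. Finally, \eqref{Psibounds}
applied to $\psi$ gives $1-e^a/\s\leq\gamma\leq1$.
\end{proof}

\end{document}
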